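\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MCN}{\textsf{Minimum Crossing Number}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{A Subexponential Parameterized Algorithm for the\\ Crossing Number of Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the \MCN{} problem when the optimal number $k$ of crossings is small compared with the number $n$ of vertices. The fastest published exact algorithm runs in time $2^{O(k\log k)}n$. No better dependence on $k$ has been published for cubic graphs, where the problem is already NP-hard.

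We give a randomized algorithm that finds an optimal drawing of a graph of maximum degree three in time $2^{O(k^{3/4}\log^2 k)}n^{O(1)}$. The same bound holds for graphs of arbitrary degree with a prescribed rotation system, the variant on which the current approximation algorithms for crossing number are built. The proof shows that the uncrossed regions of a suitable optimal drawing correspond to linear subspaces of a space of small dimension. This allows us to locate all the crossed edges with far fewer than $k$ bits of guessing.
\end{abstract}

\section{Introduction}

To draw a graph $G$ is to place its vertices at distinct points of the plane and to represent each edge by a curve between its endpoints. The curves avoid all other vertices, and no three of them share an interior point. A \emph{crossing} is a common interior point of two curves, and the \emph{crossing number} $\cro(G)$ is the least number of crossings in a drawing of $G$. The \MCN{} problem asks for a drawing that attains this number. It is NP-hard~\cite{GJ}, and it is NP-hard and APX-hard even on cubic graphs~\cite{Hlineny,Cabello}.

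Chuzhoy~\cite{Chuzhoy} argued that the instances of most interest are those whose optimum $k$ is small. She observed that the exact algorithms for this regime were superexponential in $k$, and gave a polynomial-time algorithm that draws an $n$-vertex graph of maximum degree $d$ with $O(k^{10}\poly(d\log n))$ crossings. This line of work led to the $n^{o(1)}\poly(d)$-approximation of Chuzhoy and Tan~\cite{CT}. Their algorithm rests on a reduction of Chuzhoy, Mahabadi and Tan~\cite{CMT} to \emph{crossing number with a rotation system}. In that problem the cyclic order of the edges around each vertex is given, and may be realized clockwise or counterclockwise.

On the exact side, Grohe~\cite{Grohe} proved that the problem is fixed-parameter tractable in $k$, and conjectured that time $2^{O(k)}n$ is achievable. Kawarabayashi and Reed~\cite{KR} made the dependence on $n$ linear. The best published bound is $2^{O(k\log k)}n$, due to Lokshtanov, Panolan, Saurabh, Sharma, Xue and Zehavi~\cite{LPSSXZ}. The framework of Colin de Verdi\`ere and Hlin\v{e}n\'y~\cite{CH} covers rotation systems and many other variants in time $2^{\poly(k)}n^2$.

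A drawing with $k$ crossings is a planar object, so one may hope to use planar separators to get a running time \emph{subexponential} in $k$. This has been achieved when the vertices must lie on two or three parallel lines~\cite{KT,FGISZ}. For unrestricted drawings there are two obstacles. A separator of the input graph is easy to find, but its two sides may cross each other $k$ times in a complicated way. A separator of the optimal drawing does not have this defect, but it is unknown, and each of its roughly $\sqrt k$ parts takes $\log n$ bits to name. The layered algorithms of~\cite{FGISZ} first reduce $n$ to $\poly(k)$. For \MCN{} on general graphs, such a kernel does not exist unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$~\cite{HD}.

\noindent{\bf Our results and techniques.} We overcome these obstacles for graphs of maximum degree three.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given an $n$-vertex graph $G$ of maximum degree at most $3$ and an integer $k\ge2$, runs in time $2^{O(k^{3/4}\log^2k)}n^{O(1)}$. If $\cro(G)\le k$, then with high probability it returns a drawing of $G$ with $\cro(G)$ crossings. Otherwise it always reports failure.
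\end{theorem}

\begin{corollary}\label{cor:rot}
The same holds for crossing number with a rotation system, on multigraphs with $n$ edges and arbitrary degrees.
\end{corollary}

To our knowledge these are the first subexponential parameterized algorithms for the two problems. They find optimal drawings in polynomial time for $k$ up to $(\log n)^{4/3-o(1)}$, where the previous limit was about $\log n/\log\log n$. We do not obtain such a bound for graphs in which vertices of degree four or more may choose their rotations freely, and our dependence on $n$ is polynomial rather than linear.

We first reduce to the case where the graph is planar after $\poly(k)$ edges are cut, with all cut ends in one face. An optimal drawing agrees with this planar embedding except on $O(k)$ edges. Removing those edges leaves components that we call \emph{islands}. The proof has three main ingredients.

The first is an exchange argument. An island can be enlarged until its boundary is a minimum cut separating it from the cut ends, without adding a crossing. Chuzhoy~\cite{Chuzhoy} showed that well-linked planar clusters can be kept free of crossings at a polylogarithmic loss. Our exchange loses nothing. It is a topological counterpart of Marx's pushing argument for multiway cut~\cite{Marx06}. After a random perturbation of the edge capacities, it implies that every island is the set of edges whose vectors lie in some subspace of a space of dimension $\poly(k\log n)$.

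The second ingredient locates the crossed edges. A set of edges that meets only $g$ large islands contains about $k^{O(g)}$ candidates for a crossed edge. This follows by the tensoring method of Kratsch and Wahlstr\"om~\cite{KW20}, with small islands treated separately as in the work of Wahlstr\"om~\cite{Wah}. The bound is too weak to apply to the whole graph. We therefore arrange the edges in sequences along which the island changes only $O(k^{3/4})$ times, apart from a small exceptional set. We then repeatedly guess the middle change point of each interval. When intervals have $g$ change points, a guess costs about $g\log k$ bits, but only $O(k^{3/4}/g)$ guesses are needed. Every round thus has the same sublinear cost. At the end, about $2^{k^{1/4}\log k}$ candidate edges remain.

The third ingredient solves the remaining instance by dynamic programming over separators of the unknown drawing. These separators are unions of shortest paths, in the manner of Marx and Pilipczuk~\cite{MP}.

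\noindent{\bf Organization.} Section~\ref{sec:prelim} contains definitions and the known results we use, and Section~\ref{sec:overview} outlines the algorithm. Section~\ref{sec:contract} proves the exchange argument. Section~\ref{sec:alg} presents the main algorithm, and Section~\ref{sec:dp} the dynamic program. We conclude in Section~\ref{sec:concl}. The Appendix contains a list of parameters, the initial reduction, and the proof of Corollary~\ref{cor:rot}.

\section{Preliminaries and Notation}\label{sec:prelim}

Graphs may have loops and parallel edges, and drawings are on the sphere. An edge that crosses itself can be shortcut without changing the drawing near any vertex, so we assume that no edge does. The \emph{planarization} of a drawing is the plane graph obtained by turning each crossing into a vertex. We fix $k\ge2$ and set
\[
b=300k,\qquad r=\lceil k^{1/4}\rceil .
\]
A procedure whose input violates its promise is stopped when it exceeds its time bound. All procedures output explicit drawings, whose crossings can be counted, so all errors are one-sided.

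\begin{definition}
A \emph{rotation system} $\Sigma$ of $G$ gives a cyclic order $\Sigma_v$ of the edge ends at each vertex $v$. A \emph{drawing of $(G,\Sigma)$} is a drawing of $G$ together with a sign at each vertex $v$. The clockwise order at $v$ must be $\Sigma_v$ if the sign is $+$, and its reverse if the sign is $-$. An edge is \emph{twisted} if its endpoints have different signs. It is \emph{bad} if it is crossed or twisted, and \emph{good} otherwise.
\end{definition}

If $G$ is cubic, then every drawing of $G$ is a drawing of $(G,\Sigma)$, for every $\Sigma$ and a unique choice of signs.

\subsection{Disc Instances}

\begin{definition}
Let $G$ be a connected graph with rotation system $\Sigma$, let $\emptyset\ne F\subseteq E(G)$, and let $H=G\setminus F$. Form $H^+$ from $G$ by cutting each edge of $F$ into two \emph{stubs} and attaching the loose ends of all stubs to a new vertex $z$. We call $\pi=(G,\Sigma,F)$ a \emph{disc instance} if it comes with a planar embedding of $H^+$ whose clockwise order at each vertex $v\neq z$ is $\Sigma_v$.
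\end{definition}

A drawing of $\pi$ is a drawing of $(G,\Sigma)$, and $\opt(\pi)$ is the least number of crossings in such a drawing. A drawing is \emph{tame} if it has $\opt(\pi)$ crossings and at most $b$ bad edges. The instance is \emph{valid} if $\opt(\pi)\le k$, $|F|=O(k^3)$, and a tame drawing exists.

For $S\subseteq V(G)$, let $E(S)$ be the set of edges of $H$ with both endpoints in $S$. Let $\out(S)$ be the set of edges of $H^+$, stubs included, with exactly one endpoint in $S$. We say that $S$ is \emph{connected} if $H[S]$ is connected, and that $S$ is a \emph{disc} if in addition $H^+\setminus S$ is connected.

If $S$ is a disc, then by planar duality some simple closed curve in the embedding of $H^+$ encloses $S$ and crosses exactly the edges of $\out(S)$, once each. The \emph{contracted instance} $\pi_{|S}$ is obtained by deleting $E(S)$ and merging $S$ into one vertex, whose rotation is the order of $\out(S)$ along this curve. It is again a disc instance.

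\begin{observation}\label{obs:contract}
Let $S$ be a disc. Every drawing of $\pi_{|S}$ can be expanded efficiently to a drawing of $\pi$ with the same crossings and the same bad edges. If $\pi$ is valid and has a tame drawing in which all edges of $E(S)$ are good, then $\pi_{|S}$ is valid and $\opt(\pi_{|S})=\opt(\pi)$.
\end{observation}
\begin{proof}
To expand, copy the inside of the curve into a small neighborhood of the merged vertex, reflecting it if that vertex has sign $-$. For the second statement, contract a spanning tree of $H[S]$ in the tame drawing and erase the other edges of $E(S)$. The tree is uncrossed and its vertices have equal signs, so the result is a drawing of $\pi_{|S}$ with no new crossings or bad edges.
\end{proof}

\subsection{Known Results}

\begin{theorem}[Additivity \cite{LS,BCL}]\label{thm:add}
Suppose that a minimal edge cut of size at most two splits a connected graph $G$ into $G_1$ and $G_2$. Then $\cro(G)=\cro(G/G_1)+\cro(G/G_2)$, where $G/G_i$ has $G_i$ contracted to a vertex. Drawings of these two graphs can be joined efficiently into a drawing of $G$ without new crossings.
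\end{theorem}

\begin{theorem}[Important cuts \cite{Marx06}, {\cite[Chapter 8]{Book}}]\label{thm:imp}
Given vertices $v\neq z$ of a graph and an integer $p$, consider the connected vertex sets that contain $v$, avoid $z$, and have at most $p$ outgoing edges. In time $4^pn^{O(1)}$ one can list at most $4^p$ such sets, so that every such set is contained in one on the list.
\end{theorem}

In a directed graph with designated source nodes, a set $C$ of nodes is \emph{linked} if there are $|C|$ node-disjoint paths from the sources to $C$. Paths of length zero are allowed.

\begin{theorem}[Gammoids \cite{Marx09,KW14}]\label{thm:gammoid}
Given a directed graph with $R$ sources, one can assign a vector in $\mathbb Q^R$ to each node in randomized polynomial time, so that the following holds with probability at least $0.95$: a set of nodes is linked if and only if its vectors are linearly independent.
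\end{theorem}

\begin{theorem}[Strong-diameter partitions \cite{AGMW}]\label{thm:ldd}
Given a planar graph and $r\geq 1$, one can sample in polynomial time a partition of its vertices into clusters, each inducing a connected subgraph of diameter at most $r$, so that every edge joins two different clusters with probability $O(1/r)$.
\end{theorem}

\section{High Level Algorithm Overview}\label{sec:overview}

Theorem~\ref{thm:main} follows from the next two statements. The first is proved in Appendix~\ref{app:reduction}.

\begin{theorem}\label{thm:reduction}
Let $G$ be an $n$-vertex graph of maximum degree at most $3$ with $\cro(G)\le k$. An optimal drawing of $G$ can be computed in time $\poly(n,k)$ with $O(nk)$ calls to a procedure that returns an optimal drawing of a valid disc instance with $O(n+k)$ edges.
\end{theorem}

\begin{theorem}\label{thm:disc}
There is a randomized algorithm that, given a valid disc instance with $n$ edges, runs in time $2^{O(k^{3/4}\log^2k)}n^{O(1)}$ and returns an optimal drawing with probability at least $3/4$.
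\end{theorem}

To prove Theorem~\ref{thm:main}, we repeat each call $O(\log(nk))$ times and keep the best drawing. We report failure unless the final drawing has at most $k$ crossings.

The algorithm for Theorem~\ref{thm:disc} starts by contracting large sets that have at most $2r+1$ outgoing edges (Section~\ref{sec:contract}). It then produces a list of edge sets $U$ (Section~\ref{sec:alg}). Up to logarithmic factors in the exponents, the list has length $2^{k/r}$ and each set has size $2^r$. With good probability, one of the sets contains all bad edges of $H$ in some tame drawing. For each $U$ we contract the rest of $H$ and apply the following theorem, proved in Section~\ref{sec:dp}.

\begin{theorem}\label{thm:dp}
Let $G$ be a connected graph with $N$ edges and rotation system $\Sigma$. Suppose that $(G,\Sigma)$ has a drawing with $k'\le k$ crossings and at most $b$ bad edges. Then a drawing of $(G,\Sigma)$ with at most $k'$ crossings can be found in time $(Nk)^{O(\sqrt k)}$.
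\end{theorem}

The total exponent is roughly $k/r+r\sqrt k$, which explains the choice of $r$.

\section{Graph Contraction Step}\label{sec:contract}

The next lemma is the exchange argument on which the algorithm rests.

\begin{lemma}\label{lem:push}
Let $\phi$ be a tame drawing of a disc instance $\pi$, and let $I$ be the vertex set of a tree of $H$ whose edges are good in $\phi$. Let $S\supseteq I$ be a connected set that minimizes $|\out(S)|$ among all subsets of $V(G)$ containing $I$. Then $S$ is a disc, and $\pi$ has a tame drawing in which
\begin{itemize}
\item all edges of $E(S)$ are good, and
\item every edge that has no endpoint in $S$ and is good in $\phi$ remains good.
\end{itemize}
\end{lemma}

\begin{proof}
If $H^+\setminus S$ had a component not containing $z$, adding it to $S$ would decrease $|\out(S)|$. So $S$ is a disc.

Contract the given tree to a vertex $v$, both in the embedding of $H^+$ and in $\phi$, and erase the resulting loops of $H$. Since the tree is good, the two rotations at $v$ agree up to the common sign of $I$.

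By Menger's theorem, $H^+$ has an acyclic integral flow of value $|\out(S)|$ from $v$ to $z$ with unit capacities. It uses every edge of $\out(S)$ in the outward direction. At each vertex of $S\setminus I$, pair the incoming flow edges with the outgoing ones so that no two pairs interlace in the rotation. This can be done by repeatedly pairing an incoming and an outgoing edge that are consecutive among the unpaired flow edges. Following the pairs, we obtain edge-disjoint paths $P_e$, one for each $e\in\out(S)$, where $P_e$ starts at $v$ and ends with $e$.

In the embedding of $H^+$ these paths may touch, but they do not cross. They run from $v$ to the curve enclosing $S$. Hence they leave $v$ in the same cyclic order in which the edges of $\out(S)$ meet that curve. This order is the rotation of the merged vertex in $\pi_{|S}$.

Now consider $\phi$. Erase all edges of $E(S)$ that lie on none of the paths. Reversing a cyclic order does not change which pairs interlace. Therefore the paths can be pulled apart near each vertex of $S\setminus I$ in $\phi$ as well, without creating a crossing. Each edge of $G$ that contributes to $\out(S)$ is now extended to $v$ along its path, or along its two paths if both of its stubs are in $\out(S)$. Give $v$ the sign of $I$. The result is a drawing of $\pi_{|S}$, and each of its crossings was a crossing of $\phi$.

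Each edge of the new drawing follows a trail of $G$, and these trails are edge-disjoint. If the edge is crossed, its trail contains a crossed edge of $\phi$. If it is twisted, the sign changes somewhere along the trail. So the number of bad edges has not increased, and no edge away from $S$ has become bad. Expanding $S$ by Observation~\ref{obs:contract} gives the required drawing.
\end{proof}

\begin{definition}
A disc instance is \emph{reduced} if, for every $1\le p\le 2r+1$, every connected set $S$ with $|\out(S)|\le p$ has $|E(S)|\le(2b+2)^p$.
\end{definition}

\begin{lemma}\label{lem:reduced}
In time $2^{O(r)}n^{O(1)}$, a valid instance can be turned by contractions of discs into a valid reduced instance with the same optimum.
\end{lemma}

\begin{proof}
Suppose that the instance is not reduced. Using Theorem~\ref{thm:imp} in $H^+$ for every vertex $v$, find the smallest $p$ for which the condition fails, and a set $S$ that violates it.

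Fix a tame drawing and remove its bad edges from $H[S]$. This removes at most $b$ edges and leaves at most $b+1$ components. Since $(2b+2)^p\ge(b+1)(2b+2)^{p-1}+b$, some component has more than $(2b+2)^{p-1}$ edges. Let $I$ be its vertex set.

By the choice of $p$, every connected set containing $I$ has at least $p$ outgoing edges. (For $p=1$ this holds because $H^+$ is connected.) The same then holds for every set containing $I$, by passing to its component that contains $I$. So $S$ minimizes $|\out(S)|$ among these sets. By Lemma~\ref{lem:push} and Observation~\ref{obs:contract}, $\pi_{|S}$ is valid and has the same optimum. The algorithm does not need to know $I$ in order to contract $S$. Each contraction removes an edge, so there are at most $n$ of them.
\end{proof}

\section{The Algorithm}\label{sec:alg}

In this section we prove Theorem~\ref{thm:disc}. By Lemma~\ref{lem:reduced}, we may assume that $\pi$ is valid and reduced. Let $\Lambda=2k\log(2n)$.

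\begin{definition}
A \emph{pattern} is a set $Z\subseteq E(H)$ that contains all bad edges of $H$ in some tame drawing. The \emph{islands} of $Z$ are the vertex sets of the components of $H\setminus Z$.
\end{definition}

\subsection{Step 1: Isolating a Pattern}

We use a variant of the isolation lemma~\cite{MVV}. Its weights need to be only logarithmic in $n$, because the sets being isolated are small.

Let $\theta=1/(20b+1)$ and $M=\lceil\ln(20n)/\theta\rceil$. For each $e\in E(H)$, independently draw an integer $X_e\geq0$ with $\Pr[X_e\ge j]=(1-\theta)^j$. Abort if some $X_e\ge M$. Let $\kappa=(b+2|F|+2)M$. Give each $e\in E(H)$ the \emph{capacity} $c(e)=\kappa-X_e$, and give each stub capacity $\kappa$. All capacities are at most $\Lambda^{O(1)}$. By the choice of $\kappa$, any two edge sets satisfy
\begin{equation}\label{eq:card}
|Y|<|Y'|\ \text{ and }\ |Y|\le b+2|F|\quad\Longrightarrow\quad c(Y)<c(Y').
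\end{equation}

\begin{lemma}\label{lem:iso}
With probability at least $0.9$, the algorithm does not abort and there is a unique pattern $Z$ of minimum capacity. This pattern has at most $b$ edges.
\end{lemma}

\begin{proof}
The probability of aborting is at most $ne^{-\theta M}\le1/20$. Let $\mathcal Z$ be the family of patterns of minimum size. This size is at most $b$. By~\eqref{eq:card}, the patterns of minimum capacity are the members of $\mathcal Z$ that maximize $\sum_{e\in Z}X_e$. Call them \emph{winners}, and call an edge \emph{ambiguous} if it belongs to some winners but not to all.

An edge that lies in all members of $\mathcal Z$, or in none, is never ambiguous. For any other edge $e$, fix the values of the remaining variables. There is then an integer $t$ such that $e$ is ambiguous exactly when $X_e=t$, and $e$ lies in all winners when $X_e>t$. Since $\Pr[X_e=t]\le\frac{\theta}{1-\theta}\Pr[X_e>t]$, we get
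\[
\sum_e\Pr[e\text{ is ambiguous}]\le\frac1{20b}\sum_e\Pr[e\text{ lies in all winners}]\le\frac1{20}.
\]
If no edge is ambiguous, the winner is unique.
\end{proof}

From now on $Z$ is this pattern, and islands are islands of $Z$. The algorithm does not know $Z$.

\begin{lemma}\label{lem:island}
Let $I$ be an island. Then $I$ is a disc, $E(I)\cap Z=\emptyset$, and $c(\out(S))>c(\out(I))$ for every set $S$ with $I\subsetneq S\subseteq V(G)$.
\end{lemma}

\begin{proof}
Let $S\supseteq I$ be any set minimizing $c(\out(S))$. It is connected, since otherwise we could keep only its component containing $I$. It also minimizes $|\out(S)|$, by~\eqref{eq:card} and the fact that $|\out(V(G))|=2|F|$. By Lemma~\ref{lem:push}, $S$ is a disc and
\[
Z'=(Z\setminus E(S))\cup(\out(S)\cap E(H))
\]
is a pattern.

Let $Z_+$ and $Z'_+$ be $Z$ and $Z'$ with all stubs added. Then $Z'_+$ is obtained from $Z_+$ by removing all edges with an endpoint in $S$, and then adding $\out(S)$. The removed edges include all of $\out(I)$. Hence
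\[
c(Z'_+)\le c(Z_+)-c(\out(I))+c(\out(S))\le c(Z_+).
\]
By uniqueness, $Z'=Z$. Thus $E(S)\cap Z=\emptyset$. As $S$ is connected, it lies within one island, and so $S=I$.
\end{proof}

\subsection{Step 2: Representing Islands by Subspaces}

Let $R=2|F|\kappa$, so that $R\le\Lambda^{O(1)}$.

\begin{lemma}\label{lem:space}
In randomized polynomial time we can compute vectors $x_e\in\mathbb Q^R$, for $e\in E(H)$, such that the following holds with probability at least $0.95$. For every island $I$ there is a subspace $L_I$ with
\[
x_e\in L_I\iff e\in E(I).
\]
\end{lemma}

\begin{proof}
Build a directed graph with $c(f)$ nodes, called \emph{copies} of $f$, for each edge $f$ of $H^+$. Add arcs in both directions between copies of edges that share an endpoint other than $z$. For each $e\in E(H)$, add a node $t_e$ with no outgoing arcs. It receives an arc from every copy of every edge incident with an endpoint of $e$. The sources are the $R$ copies of the stubs.

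Apply Theorem~\ref{thm:gammoid}, and let $x_e$ be the vector of $t_e$. For an island $I$, let $C_I$ consist of all copies of the edges of $\out(I)$, and let $L_I$ be the span of their vectors.

By Lemma~\ref{lem:island}, a maximum integral flow from $z$ to $I$ with capacities $c$ saturates $\out(I)$. Decompose it into unit paths, and let different paths use different copies of each edge. This shows that $C_I$ is linked.

If $e\in E(I)$, then every path from a source to $t_e$ meets $C_I$. Indeed, the first edge on it that is incident with $I$ belongs to $\out(I)$. So $C_I\cup\{t_e\}$ is not linked, and $x_e\in L_I$.

If $e\notin E(I)$, then $e$ has an endpoint $v\notin I$. The vertices that are not reachable from $z$ in the residual network form a set containing $I$ whose outgoing capacity is $c(\out(I))$. By Lemma~\ref{lem:island} this set is $I$. We can therefore send one more unit of flow from $z$ to $v$, avoiding $I$. Decomposing the new flow shows that $C_I\cup\{t_e\}$ is linked, so $x_e\notin L_I$.
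\end{proof}

\subsection{Step 3: Ordering the Edges}

A \emph{dart} is an edge of $H$ with a direction. We now arrange the darts so that the island changes only rarely along the arrangement. The construction uses the duality between short cycles and small cuts in planar spanning trees, as in~\cite{AF}.

Apply Theorem~\ref{thm:ldd} to the planar dual of $H^+$. Take a breadth-first spanning tree of each cluster, and extend these trees to a spanning tree $T^*$ of the dual. The edges of $H^+$ whose duals are not in $T^*$ form a spanning tree $T$ of $H^+$. For $e\in T$, let $S_e$ be the vertex set of the component of $T\setminus\{e\}$ that avoids $z$. This set is connected, and $\out(S_e)$ is dual to the fundamental cycle of the dual of $e$ with respect to $T^*$.

Call an edge of $Z\cap T$ \emph{marked} if its dual joins two different clusters. Its two darts are then marked too. By Markov's inequality, with probability at least $0.9$ there are at most $B$ marked edges, for a suitable $B=\Theta(k/r)$ with $B\ge r$. We assume that this is the case.

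If $e\in Z\cap T$ is not marked, then its fundamental cycle lies in one cluster, so $|\out(S_e)|\le2r+1$. As the instance is reduced, $|E(S_e)|\le(2b+2)^{2r+1}$. Call a dart \emph{exceptional} if its edge is in $Z$, or if its tail lies in $S_e$ for some unmarked $e\in Z\cap T$. The number of exceptional darts is at most
\[
q:=(2b+2)^{2r+3}=\Lambda^{O(r)}.
\]

The forest $T\setminus\{z\}$ has at most $2|F|$ components. We make one list for each, by a closed depth-first walk around it. Each dart of $T$ is written down when the walk traverses it. Each other dart is written down when the walk first visits its tail. Every dart then appears exactly once in the lists. An \emph{interval} is a set of consecutive darts in one list. The algorithm knows the lists, but not which darts are marked or exceptional.

\begin{lemma}\label{lem:order}
If an interval $J$ contains fewer than $g$ marked darts, then there are islands $I_1,\dots,I_g$, not necessarily distinct, such that the edge of every non-exceptional dart of $J$ lies in $E(I_1)\cup\dots\cup E(I_g)$.
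\end{lemma}

\begin{proof}
The marked darts split $J$ into at most $g$ parts. Let $d,d'$ be non-exceptional darts in the same part, and consider the path of $T$ between their tails. The walk traverses every edge of this path between writing $d$ and writing $d'$, so the path has no marked edge. It has no unmarked edge $e\in Z$ either, since otherwise one of the two tails would lie in $S_e$. Hence the two tails lie in one island. The edges of $d$ and $d'$ are not in $Z$, so they lie inside that island.
\end{proof}

\subsection{Step 4: Finding Candidate Edges}

Give the darts distinct integer labels $\alpha_d\le2n$. For an integer $g\geq 1$ and a dart $d$ of an edge $e$, define
\[
y_g(d)=x_e^{\otimes g}\otimes(1,\alpha_d,\alpha_d^2,\dots,\alpha_d^q).
\]
For an interval $J$, let $\mathcal B_g(J)\subseteq J$ be a set of darts whose vectors $y_g(d)$ form a basis of the span of $\{y_g(d):d\in J\}$. Its size is at most $R^g(q+1)$. For $g\ge r$ this is $\Lambda^{O(g)}$, and Gaussian elimination finds such a set in time $\Lambda^{O(g)}n^{O(1)}$.

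\begin{lemma}\label{lem:basis}
If $J$ contains fewer than $g$ marked darts, then $\mathcal B_g(J)$ contains every dart of $J$ whose edge is in $Z$.
\end{lemma}

\begin{proof}
Let $d\in J$ be a dart of $e\in Z$, and let $I_1,\dots,I_g$ be given by Lemma~\ref{lem:order}. By Lemmas~\ref{lem:island} and~\ref{lem:space}, $x_e\notin L_{I_i}$ for every $i$. Choose a linear form $\ell_i$ that vanishes on $L_{I_i}$ but not on $x_e$. Choose a polynomial $p$ of degree at most $q$ that vanishes at the labels of all exceptional darts other than $d$, but not at $\alpha_d$.

For a dart $d'$ of an edge $f$, the number
\[
p(\alpha_{d'})\prod_{i=1}^g\ell_i(x_f)
\]
is a linear function of $y_g(d')$. It is nonzero for $d'=d$ and zero for every other $d'\in J$. So $y_g(d)$ is not spanned by the other vectors, and $d$ belongs to every basis.
\end{proof}

We now run a branching procedure. It maintains a power of two $g$ and a family $\mathcal J$ of disjoint intervals. Initially $\mathcal J$ consists of the full lists, and $g$ is the power of two with $2B<g\le4B$. While $g>2r$, perform the following round.
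\begin{enumerate}
\item Compute $W=\bigcup_{J\in\mathcal J}\mathcal B_g(J)$.
\item Branch over all subsets of $W$ of size at most $4B/g$. Remove the chosen darts from their intervals, splitting the intervals at these places.
\item Replace $g$ by $g/2$.
\end{enumerate}
At the end $r<g\le2r$. Each branch outputs the set $U$ of all edges that have a removed dart or a dart in $\bigcup_{J\in\mathcal J}\mathcal B_g(J)$.

\begin{lemma}\label{lem:list}
The procedure runs in time $\Lambda^{O(B\log k)}n^{O(1)}$ and outputs $\Lambda^{O(B\log k)}$ sets, each of size $\Lambda^{O(r)}$. At least one of them contains $Z$.
\end{lemma}

\begin{proof}
The bounds $4B/g$ form a geometric series, so on every branch $|\mathcal J|\le2|F|+O(B)$. In a round with parameter $g$ we therefore have $|W|\le\Lambda^{O(g)}$, and the number of choices is
\[
\big(\Lambda^{O(g)}\big)^{4B/g}=\Lambda^{O(B)}.
\]
There are $O(\log k)$ rounds. This proves the bounds on the time and on the number of sets. The bound on $|U|$ holds because $g\le2r$ at the end.

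We claim that on some branch, every interval always contains fewer than $g$ marked darts. This is true initially, since there are at most $2B$ marked darts. Suppose it is true at the start of a round. At most $4B/g$ intervals contain $g/2$ or more marked darts. From each of these, choose a median marked dart. By Lemma~\ref{lem:basis}, all chosen darts lie in $W$, so one branch makes this choice. Afterwards every interval has fewer than $g/2$ marked darts, which proves the claim. On this branch, a last application of Lemma~\ref{lem:basis} gives $Z\subseteq U$.
\end{proof}

\subsection{Step 5: Computing the Drawing}

We process each set $U$ as follows. While $H$ has an edge outside $U$, take the vertex set $S$ of a component of $H\setminus U$ that has an edge. Add to $S$ all components of $H^+\setminus S$ that avoid $z$, and contract the resulting disc $\hat S$. The final instance has at most $|U|+|F|=\Lambda^{O(r)}$ edges. We apply Theorem~\ref{thm:dp} to it and expand the resulting drawing. The algorithm returns the best drawing found over all $U$.

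Suppose that $Z\subseteq U$. Then $S$ lies in an island $I$. The graph $H^+\setminus I$ is connected and contains $z$, so $\hat S\subseteq I$. By Lemma~\ref{lem:island}, $E(\hat S)$ contains no edge of $Z$. Hence all its edges are good in a tame drawing that witnesses the pattern $Z$, and Observation~\ref{obs:contract} applies. After the contraction, the islands are still discs containing no edge of $Z$, so the argument can be repeated. The final instance is therefore valid and has optimum $\opt(\pi)$, and Theorem~\ref{thm:dp} finds an optimal drawing.

The failure probability is at most $0.1+0.05+0.1=1/4$. The running time is
\[
\Lambda^{O(B\log k+r\sqrt k)}n^{O(1)}=(2k\log(2n))^{O(k^{3/4}\log k)}n^{O(1)}.
\]
For every $t\geq 2$ we have $(\log(2n))^t\le t^{2t}+O(n)$, as one sees by comparing $\log(2n)$ with $t^2$. The running time is thus $2^{O(k^{3/4}\log^2k)}n^{O(1)}$. This completes the proof of Theorem~\ref{thm:disc}, given Theorem~\ref{thm:dp}.

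\section{Solving the Contracted Instance}\label{sec:dp}

In this section we prove Theorem~\ref{thm:dp}. Fix a drawing $\phi$ as in its statement. If $\phi$ has no bad edge, then $\Sigma$ itself is a planar embedding and we are done. So assume that it has one.

\subsection{Schemes}

Subdivide each edge of $G$ by $k$ new vertices, called \emph{slots}. Replace each vertex of degree greater than $3$ by a tree with degrees $3$, and choose rotations on the tree so that contracting it restores $\Sigma$. The edges of these trees are called \emph{stiff}. Let $\Gamma$ be the resulting graph, which has $O(Nk)$ edges. We keep the name $\Sigma$ for its rotation system. In this section $\out(A)$ refers to edges of $\Gamma$.

A \emph{scheme on $A\subseteq V(\Gamma)$} consists of two things.
\begin{itemize}
\item A sign for each non-slot vertex of $A$, such that vertices joined by a stiff edge have equal signs.
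\item A matching on the slots in $A$. Each matched pair is merged into a vertex of degree $4$, with one of the two rotations in which the edges of the two slots alternate.
\end{itemize}
A scheme on $V(\Gamma)$ with $\mu$ matched pairs defines a connected graph with a rotation at every vertex. By Euler's formula, it is a planar embedding exactly when it has $2-|V(\Gamma)|+\mu+|E(\Gamma)|$ faces. In that case, contracting the stiff edges gives a drawing of $(G,\Sigma)$ with at most $\mu$ crossings. Conversely, $\phi$ gives a planar scheme with $k'$ matched pairs. Let $P$ be its plane graph. We identify $E(P)$ with $E(\Gamma)$.

Given a scheme on $A$ and an edge $e\in\out(A)$, enter $A$ along $e$ and trace the face until it leaves $A$. Let $\sigma(e)$ be the edge along which it leaves. The \emph{interface} of the scheme consists of $A$, the map $\sigma$, and the sign of the inner endpoint of each stiff edge in $\out(A)$. Its \emph{score} consists of the number of matched pairs and the number of faces traced entirely within $A$.

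Consider schemes on two disjoint sets. Their interfaces determine whether their union is a scheme. Their interfaces and scores determine the interface and score of the union.

\begin{lemma}\label{lem:family}
In time $(Nk)^{O(\sqrt k)}$ one can construct a family $\mathcal I$ of interfaces with the following property. There is a rooted binary tree whose leaves are the vertices of $P$, such that for every node, the scheme of $\phi$ restricted to the leaves below that node has its interface in $\mathcal I$.
\end{lemma}

The lemma implies Theorem~\ref{thm:dp}. For each interface in $\mathcal I$ and each score, store one scheme, if one has been found. Start with all schemes on a single vertex or on a single matched pair. In order of increasing $|A|$, form all unions of two stored schemes. By induction along the tree, we store a scheme with the same interface and score as each of the restrictions in the lemma. At the root this is a planar scheme with $k'$ matched pairs. The time is polynomial in $|\mathcal I|$ and $Nk$.

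\subsection{Proof of Lemma~\ref{lem:family}}

Call a face of $P$, or a face of the rotation system $\Sigma$, \emph{intact} if its boundary contains no part of a bad edge of $\phi$. Give every part of a good edge, and every stiff edge, the common sign of its ends. Signs are constant along an intact face. So the intact faces of $P$ are exactly the intact faces of $\Sigma$, traced forwards or backwards according to their sign. Two of them are adjacent across an edge in $P$ if and only if they are adjacent across it in $\Sigma$. The crossings cut the bad edges into at most $b+2k$ pieces, so $P$ has $O(k)$ faces that are not intact.

Consider the dual graph of $(\Gamma,\Sigma)$, which is known to the algorithm. Give its $i$th edge length $2^i$, so that different paths have different lengths. Call a shortest path between two of its vertices \emph{canonical}. For an intact face $f$, let $\gamma(f)$ be the shortest path from $f$ to the set of non-intact faces. It is canonical. We view it as a set of edges of $\Gamma$, and call its first edge the \emph{parent edge} of $f$. For a non-intact face $f$ of $P$, let $\gamma(f)=\emptyset$.

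The path $\gamma(f)$ consists of the parent edges of the intact faces it visits. Thus the parent edges form a forest in the dual of $P$, with exactly one non-intact face in each tree. Deleting them from $P$ leaves a connected spanning plane subgraph $K$ with $O(k)$ faces.

After removing vertices of degree $1$ and suppressing vertices of degree $2$, the graph $K$ has $O(k)$ vertices. Being planar, it has treewidth $O(\sqrt k)$. Its degrees are at most $4$, so its carving width is also $O(\sqrt k)$~\cite{Bienstock}. That is, there is a rooted binary tree on the vertices of $P$ such that, for the set $A$ of leaves below any node, at most $w=O(\sqrt k)$ edges of $K$ leave $A$. It remains to show that the interface of such a set has a short description.

\begin{claim}
Let $Y=\out(A)\cap E(K)$, and let $f_e,f'_e$ be the faces of $P$ on the two sides of an edge $e$. Then, with $\oplus$ denoting symmetric difference,
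\[
\out(A)=Y\oplus\bigoplus_{e\in Y}\big(\gamma(f_e)\oplus\gamma(f'_e)\big).
\]
\end{claim}
\begin{proof}
Each side has even degree at every intact face in the dual of $P$, and the two sides agree on $E(K)$. Their symmetric difference is therefore a set of parent edges with even degree at every intact face. If it were nonempty, a deepest face whose parent edge it contains would have degree $1$.
\end{proof}

So $\out(A)$ is determined by at most $w$ edges and the endpoints of at most $2w$ canonical paths. As $\Gamma$ is connected, one more bit determines $A$.

All edges of one path $\gamma(f)$ have the same sign, because consecutive ones lie on a common intact face. We record this sign for each path. We also record the signs of the stiff edges in $Y$. This determines all signs in the interface.

Finally, let $e\in\out(A)$ lie on one of the paths, and suppose that the face traced on entering $A$ along $e$ is intact. Then $\sigma(e)$ is found by tracing with $\Sigma$ or with its reverse, according to the sign of the path. This covers all edges of $\out(A)$ except those of $Y$ and possibly the last edge of each path. For these at most $3w$ edges we record $\sigma(e)$ explicitly.

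The interface is thus computable in polynomial time from $O(\sqrt k)$ integers, each of size $O(Nk)$. Let $\mathcal I$ consist of all interfaces that arise from such descriptions. \qed

\section{Conclusions}\label{sec:concl}

We have shown that the crossing number of a graph of maximum degree three, and the crossing number of any graph with a rotation system, can be computed in randomized time $2^{O(k^{3/4}\log^2k)}n^{O(1)}$.

The main open question is whether a subexponential algorithm exists for all graphs of bounded degree. The difficulty lies in Lemma~\ref{lem:push}. Two paths that only touch at a vertex of degree four in the planar embedding may cross at that vertex in the optimal drawing, if its rotation is free. Pulling them apart then costs a crossing.

A second question is whether the exponent $3/4$ can be lowered to $1/2$. By Theorem~\ref{thm:dp}, it would be enough to reduce the number of candidate edges to $2^{\poly(\log k)}$. We do not know whether crossing number on cubic graphs has a kernel of this size.

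\appendix

\section{Parameter List}

\begin{center}
\begin{tabular}{|l|l|l|}\hline
$b$ & $300k$ & bound on the bad edges of a tame drawing\\ \hline
$r$ & $\lceil k^{1/4}\rceil$ & diameter of the dual clusters\\ \hline
$\Lambda$ & $2k\log(2n)$ & base used in the counting bounds\\ \hline
$\kappa$ & $\Lambda^{O(1)}$ & largest edge capacity\\ \hline
$R$ & $2|F|\kappa=\Lambda^{O(1)}$ & dimension of the vectors $x_e$\\ \hline
$B$ & $\Theta(k/r)$ & bound on the marked edges\\ \hline
$q$ & $(2b+2)^{2r+3}$ & bound on the exceptional darts\\ \hline
\end{tabular}
\end{center}

\section{Proof of Theorem~\ref{thm:reduction}}\label{app:reduction}

\subsection{Comparing Two Drawings}

We use the following fact. Let a $3$-edge-connected cubic graph $G$ be drawn, and turn any set of its crossings into vertices. The result is again $3$-edge-connected. Indeed, a cut that separates two vertices of $G$ has at least $3$ edges. A side containing only new vertices meets two different edges of $G$, so at least $4$ edges leave it. In particular, the planarization has a simple dual. Its degrees are at most $4$, so it is also $2$-connected.

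The next lemma is an analogue of the bound on irregular edges in~\cite{CMS}, where the graph and one of the two drawings are planar.

\begin{lemma}\label{lem:twist}
Let $G$ be a $3$-edge-connected cubic graph with drawings $\phi$ and $\psi$, having $k_1$ and $k_2$ crossings. Let $\Sigma$ be the clockwise rotation system of $\psi$. Then $\phi$, as a drawing of $(G,\Sigma)$, has at most $50k_1+12k_2$ bad edges.
\end{lemma}

\begin{proof}
Let $P$ be the planarization of $\phi$. At most $4k_1$ of its faces are incident with a crossing. Call the others \emph{clean}. Each clean face is bounded by an uncrossed cycle $C$ of $G$. A \emph{bridge} of $C$ is a chord of $C$, or a component of $G\setminus V(C)$ together with its edges to $C$.

We first show that at most $12k_1$ clean faces have two or more bridges. The dual of $P$ is $6$-colorable, so at least a sixth of these faces are pairwise non-adjacent. Let $t$ be the size of such a set of faces, and assume $t\geq1$. Their boundary cycles are vertex-disjoint, as $G$ is cubic. Contract each of these cycles to a vertex to obtain $G'$, and count each loop of $G'$ as a block.

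A contracted vertex lies in one block for each bridge of its cycle. Hence $G'$ has more than $t$ blocks. Any other vertex has degree $3$ and lies in only one block, since $G'$ has no cut edge. So every block contains a contracted vertex.

Suppose that some block has no crossed edge, and let $C$ be a contracted cycle in it. The edges of the block, together with the other contracted cycles in it, form an uncrossed subgraph $W$ of $G$. This subgraph lies in one bridge of $C$, and it connects all attachments of that bridge without passing through $C$. These attachments divide $C$ into segments. All bridges are drawn on the same side of $C$, and none crosses $W$. Hence each other bridge has all its attachments in the interior of one segment. Take a segment with such attachments. Its interior vertices, together with the bridges attached to them, are joined to the rest of $G$ by only two edges, a contradiction. Thus every block contains a crossed edge. This gives $t<2k_1$, as required.

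At most $4k_2$ clean faces contain an edge that is crossed in $\psi$. So all but at most $16k_1+4k_2$ faces of $P$ are bounded by a cycle that has only one bridge and is uncrossed in both drawings. In each drawing, all edges leaving such a cycle leave it on the same side. Its vertices therefore have equal signs, and it has no twisted edge.

Consequently, an uncrossed twisted edge has one of the $16k_1+4k_2$ remaining faces on each side. The dual of $P$ is simple and planar, so there are at most $3(16k_1+4k_2)$ such edges. Adding at most $2k_1$ crossed edges gives the bound.
\end{proof}

We apply the lemma with $k_1\le k$ and $k_2\le20k$, where it gives at most $b$ bad edges.

\subsection{Obtaining a Reference Drawing}

The algorithm is recursive. It treats components separately and draws planar graphs directly. It deletes loops and vertices of degree at most $1$, suppresses vertices of degree $2$, and splits along cuts of size at most $2$ by Theorem~\ref{thm:add}. None of this increases the total number of vertices of degree $3$. We are left with $3$-edge-connected cubic graphs of crossing number at most $k$. Let $G$ be one of them, with $n'$ vertices.

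The girth of $G$ is at most $10k$. This is clear if $n'\le10k$. Otherwise, delete at most $k$ edges to obtain a planar graph with at least $\frac32n'-k>\frac75n'$ edges. By Euler's formula, this graph has a cycle of length at most $6$.

Following~\cite{RT}, choose an edge $e$ on a shortest cycle. Recursively find a drawing of $G\setminus\{e\}$ with at most $k$ crossings, and draw $e$ alongside the rest of the cycle. The new edge crosses at most one edge near each vertex of the cycle, and at most two near each old crossing. We obtain a drawing $\psi$ of $G$ with $m\le20k$ crossings.

The graph $G\setminus\{e\}$ has two fewer vertices of degree $3$, so this situation arises $O(n)$ times in the whole recursion. It remains to turn $\psi$ into an optimal drawing using at most $m$ calls on valid disc instances.

\subsection{Separating Distant Crossings}

Let $Q$ be the planarization of $\psi$. Suppose that there are two crossings of $\psi$, incident with faces $f$ and $f'$ respectively, such that the distance $d$ between $f$ and $f'$ in the dual of $Q$ is at least $m(2b+3)$.

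For $0\le i<d$, consider the dual subgraph induced by the faces at distance more than $i$ from $f$, and take its component containing $f'$. Its boundary is a cycle of $Q$ that separates $f$ from $f'$. These $d$ cycles are nested and edge-disjoint. Each crossing lies on at most two of them. Each remaining cycle splits the crossings into two nonempty classes, and by nesting there are fewer than $m$ different splits. So we can find $2b+1$ edge-disjoint cycles of $G$, uncrossed in $\psi$, that induce the same split $(\mathcal A_1,\mathcal A_2)$. Call them \emph{rings}.

Obtain $G_1$ from $G$ by replacing each crossing of $\mathcal A_2$ with a small $4$-cycle, and obtain $G_2$ in the same way from $\mathcal A_1$. The cubic graph $G_i$ inherits a drawing $\psi_i$ whose crossings are $\mathcal A_i$.

Each $G_i$ is $3$-edge-connected. By the fact above, it is enough to check that expanding a vertex of degree $4$ into a $4$-cycle preserves this property. A cut of size at most $2$ would have to consist of two edges of the new cycle. One side would contain at most two vertices of that cycle, and its other vertices would have had at most two outgoing edges before the expansion, which is impossible.

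\begin{lemma}
We have $\cro(G)=\cro(G_1)+\cro(G_2)$, and optimal drawings of $G_1$ and $G_2$ can be combined efficiently into an optimal drawing of $G$.
\end{lemma}

\begin{proof}
In $\psi$, a ring $C$ divides the rest of $G$ into two parts, $N_1$ and $N_2$, where $N_i$ contains the crossings of $\mathcal A_i$. In $G_1$ the part $N_2$ is replaced by a graph drawn without crossings on the same side of $C$. The same holds for $N_1$ in $G_2$.

Take any drawing of $G$, $G_1$ or $G_2$, and define its signs relative to $\psi$, $\psi_1$ or $\psi_2$ respectively. If all edges of $C$ are good, then $C$ is an uncrossed closed curve whose vertices have equal signs. The two parts then leave $C$ on opposite sides, and they stay there.

By Lemma~\ref{lem:twist}, an optimal drawing of $G$ has a ring with only good edges. Keep the side containing $N_i$ and fill the other side as in $\psi_i$. Doing this for $i=1,2$ shows that $\cro(G_1)+\cro(G_2)\le\cro(G)\le k$.

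Conversely, by the same lemma, optimal drawings of $G_1$ and $G_2$ have at most $2b$ bad edges in total. So some ring has only good edges in both. Glue the side containing $N_1$ in the first drawing to the side containing $N_2$ in the second. This draws $G$ with at most $\cro(G_1)+\cro(G_2)$ crossings.
\end{proof}

We apply this splitting as long as possible. It partitions the crossings of $\psi$, so it produces at most $m$ graphs, each with $O(n+k)$ edges.

\subsection{Forming the Disc Instance}

Consider one of the final graphs, and call it $G$ and its drawing $\psi$. Any two crossings of $\psi$ are now at dual distance $O(k^2)$. Join one crossing to each of the others by a curve that avoids the vertices and crosses $O(k^2)$ edges. Let $F$ consist of all edges that are crossed in $\psi$ or met by these curves. Then $|F|=O(k^3)$.

The graph $H=G\setminus F$ is embedded by $\psi$. The added curves and the interiors of the edges of $F$ form a connected set disjoint from $H$. So all edges of $F$ lie in one face of $H$. Place $z$ in this face and extend the stubs to it by disjoint arcs. With $\Sigma$ the clockwise rotation system of $\psi$, this gives a disc instance $(G,\Sigma,F)$.

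As $G$ is cubic, the optimum of this instance is $\cro(G)\le k$. By Lemma~\ref{lem:twist}, every optimal drawing is tame. The instance is therefore valid, and the proof of Theorem~\ref{thm:reduction} is complete. \qed

\section{Proof of Corollary~\ref{cor:rot}}

We replace vertices by cylindrical walls, an idea used in~\cite{PSS}. Let $L=2k+2$. Consider a vertex $v$ of degree $d\ge4$, with edge ends $e_1,\dots,e_d$ in the order $\Sigma_v$. Replace $v$ by disjoint cycles $C_1,\dots,C_L$, where $C_j$ has vertices
\[
u_{j,1},\,u'_{j,1},\,u_{j,2},\,u'_{j,2},\,\dots,\,u_{j,d},\,u'_{j,d}
\]
in this order. Add the edges $u'_{j,i}u_{j+1,i}$ for $j<L$, and attach $e_i$ to $u'_{L,i}$. The resulting graph $G'$ has maximum degree at most $3$ and size $O(nk)$.

Any drawing of $(G,\Sigma)$ gives a drawing of $G'$ with the same crossings: draw each wall in a small neighborhood of its vertex.

Conversely, take a drawing of $G'$ with at most $k$ crossings. In the wall of $v$, some cycle $C_j$ with $j<L$ is uncrossed. The edges $u'_{j,i}u_{j+1,i}$ all leave $C_j$ on the same side, because $C_{j+1}$ connects them. Keep the $d$ disjoint paths
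\[
u'_{j,i},\,u_{j+1,i},\,u'_{j+1,i},\,\dots,\,u'_{L,i}
\]
and erase the rest of the wall. Extend these paths to a common point within a thin strip on the other side of $C_j$. This creates no crossing, and the paths arrive in the order $\Sigma_v$ or its reverse. Vertices of degree at most $3$ obey $\Sigma$ automatically. We obtain a drawing of $(G,\Sigma)$ with no more crossings.

So whenever one of the two optima is at most $k$, they are equal, and the corollary follows by applying Theorem~\ref{thm:main} to $G'$. \qed

\end{document}
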